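\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Isom}{Isom}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PMF}{\mathcal{PMF}}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Exponential genericity without pivoting]{Exponential genericity of pseudo-Anosovs without pivoting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choi proved that every finite subset of a finitely generated non-elementary group of isometries, of a Gromov hyperbolic space or of Teichm\"uller space, lies in a finite generating set for which linearly large translation length is exponentially generic in balls. We give a short proof of this theorem. It consists of two applications of the four-point inequality and a direct count of words, and uses neither pivotal times nor estimates for random walks. The Teichm\"uller case is deduced from the hyperbolic case through the curve complex.

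\medskip
\noindent{\bf MSC classes:} 20F67, 30F60, 57K20
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $\Sigma$ is a closed orientable surface of genus at least two, with mapping class group $\Mod(\Sigma)$, Teichm\"uller space $\T(\Sigma)$ and curve complex $\C(\Sigma)$. The translation length of an isometry $g$ of a metric space $X$ is $\tau_X(g)=\lim_k d(x,g^kx)/k$, and $B_S(n)$ is the ball of radius $n$ in the word metric of a generating set $S$. Gromov hyperbolic spaces are not assumed to be geodesic, proper or separable. A group acting on such a space is \emph{non-elementary} if it contains two loxodromics that are independent, that is, have disjoint fixed sets in the Gromov boundary. For $\T(\Sigma)$ one asks for two pseudo-Anosovs with disjoint fixed sets in $\PMF$. We give a new proof of the main theorem of \cite{Choi}.

\begin{theorem}[Choi]\label{thm:main}
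Suppose that $X$ is a Gromov hyperbolic space or $\T(\Sigma)$, and that $G\le\Isom(X)$ is finitely generated and non-elementary. Then every finite set $S'\subseteq G$ lies in a finite symmetric generating set $S$ of $G$ for which there are $L,K>0$ with
\[
\frac{\#\{g\in B_S(n):\tau_X(g)\le Ln\}}{\#B_S(n)}\le Ke^{-n/K}\qquad\text{for all } n\ge 0.
\]
\end{theorem}

We also recover the two consequences for mapping class groups drawn in \cite{Choi}.

\begin{cor}\label{cor:main}
Suppose that $G\le\Mod(\Sigma)$ is finitely generated and non-elementary. Then every finite set $S'\subseteq G$ lies in a finite generating set $S$ for which there is $C>0$ with the following property. Apart from a proportion that is exponentially small in $n$, the elements $g\in B_S(n)$ are pseudo-Anosov and satisfy
\[
1/C\le \tau_{\T(\Sigma)}(g)/\tau_{\C(\Sigma)}(g)\le C.
\]
\end{cor}

\subsection{History and related work}

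The genericity of pseudo-Anosovs in word metric balls is a conjecture recorded by Farb \cite[Conjecture 3.15]{Farb}. Cumplido and Wiest showed that they make up a positive proportion \cite{CW}. Genericity theorems in other settings were obtained by Gekhtman, Taylor and Tiozzo \cite{GTT18,GTT20} and by Yang \cite{Yang}.

Choi's proof of Theorem \ref{thm:main} uses Gou\"ezel's pivotal times \cite{Gou} to control displacement, and a second pivoting argument, following \cite{BCK}, to control translation length. A quantitative version for contracting isometries \cite[Theorem 6.1]{ChoiII} also relies on pivoting. Ding, Mart\'inez-Granado and Zalloum obtained exponential genericity for other generating sets, which come from injective spaces \cite{DMGZ}.

For mapping class groups more is now known. Choi proved genericity for every finite generating set \cite{ChoiWeak,ChoiAH}. Ding and Yang then proved exponential genericity for every finite generating set, whenever the action has two independent strongly contracting WPD elements \cite{DY}. Their proof uses projection complexes and an insertion argument. These results do not contain Theorem \ref{thm:main}, which has no WPD hypothesis; without such a hypothesis, genericity can fail for some generating sets \cite[Example 1]{GTT20}. Our argument says nothing about arbitrary generating sets.

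\subsection{Strategy for Theorem \ref{thm:main}}

The outline is Choi's. One enlarges a generating set $S_0\supseteq S'$ by a large Schottky set $T$, a notion that comes from \cite{BMSS,Gou}. One then shows that words with small translation length are far fewer than reduced words in $T$. The bulk of \cite{Choi} is devoted to this last step, and we replace it with two observations.

The first concerns displacement. In \cite{Choi}, a single letter of $S_0$ is allowed to undo many Schottky letters, and pivotal times keep track of the progress that survives. But the theorem lets us choose $T$ after $S_0$. We take the elements of $T$ to have displacement close to a number $D$ that bounds the displacements of $S_0$. Then no letter loses more than $D$, while from any position all but $\#S_0+1$ letters gain at least $0.9D$. A word of length $n$ with displacement less than $0.7Dn$ must therefore use an exceptional letter at a tenth of its positions. Such words are easy to count.

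The second concerns translation length. Cut a word of length $n$ into halves $u$ and $v$, each of displacement at most about $0.5Dn$. If both $uv$ and $vu$ have displacement at least $0.7Dn$, then the periodic path $uvuv\cdots$ backtracks too little at each corner to stop it from escaping, and $\tau(uv)$ is linear in $n$. Since exchanging the halves is a bijection on words, passing from displacement to translation length costs only a factor of $2$.

Both observations have precedents. Linear progress is derived from a drift that is uniform in the starting point, for an iterate of a random walk, by Sunderland \cite{Sun}. Cyclic permutations of a word are used to compare translation length with displacement in \cite{BMSS}, and words are cut at their midpoint for the same purpose in \cite{MT,ChoiII}. Lemma \ref{lem:chain} is a classical lemma of Delzant \cite{Del}, whose proof we include. What we add is that, with $T$ chosen as above, the crudest forms of these ideas suffice.

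The only results we quote are the basic properties of loxodromics recalled in Section \ref{sec:chains} and, for surfaces, the classical Fact \ref{fact:surface}.

\section{Chains and Schottky sets}\label{sec:chains}

\emph{In Sections \ref{sec:chains} and \ref{sec:count}, $G$ is a group with a non-elementary isometric action, not necessarily faithful, on a $\delta$-hyperbolic space $Y$.} We fix $o\in Y$ and write $|g|=d(o,go)$ and $\tau=\tau_Y$. Note that $|g^{-1}|=|g|$ and $|gh|\le|g|+|h|$.

Hyperbolicity means that the Gromov product $(x,y)_w=\frac12[d(x,w)+d(y,w)-d(x,y)]$ satisfies $(x,y)_w\ge\min\{(x,z)_w,(y,z)_w\}-\delta$ for all $x,y,z,w$. Written out, this is the \emph{four-point inequality}
\begin{equation}\label{eq:four}
d(x,y)+d(z,w)\le\max\{d(x,z)+d(y,w),\ d(x,w)+d(y,z)\}+2\delta.
\end{equation}

\begin{lem}[Delzant]\label{lem:chain}
Let $c>0$, and let $x_0,\dots,x_m\in Y$ satisfy
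\[
d(x_{i-1},x_{i+1})\ge\max\{d(x_{i-1},x_i),\ d(x_i,x_{i+1})\}+2\delta+c\qquad(0<i<m).
\]
Then $d(x_0,x_m)\ge(m-1)c$.
\end{lem}

\begin{proof}
Put $r_i=d(x_0,x_i)$. For $0<i<m$, Inequality \eqref{eq:four} gives
\[
r_i+d(x_{i-1},x_{i+1})\le\max\{r_{i-1}+d(x_i,x_{i+1}),\ r_{i+1}+d(x_{i-1},x_i)\}+2\delta.
\]
By the hypothesis, $r_i+c\le\max\{r_{i-1},r_{i+1}\}$. Thus $r_{i-1}\le r_i$ forces $r_{i+1}\ge r_i+c$. Since $r_0\le r_1$, the lemma follows by induction.
\end{proof}

\begin{cor}\label{cor:halves}
For all $u,v\in G$,
\[
\min\{|uv|,|vu|\}\le\max\{|u|,|v|\}+\tfrac12\tau(uv)+2\delta.
\]
\end{cor}

\begin{proof}
Let $c=\min\{|uv|,|vu|\}-\max\{|u|,|v|\}-2\delta$. We must show that $\tau(uv)\ge 2c$, so we may assume that $c>0$. In the sequence
\[
o,\quad uo,\quad uvo,\quad uvuo,\quad uvuvo,\quad\dots
\]
consecutive points are at distance $|u|$ or $|v|$, and points two steps apart are at distance $|uv|$ or $|vu|$. Lemma \ref{lem:chain} gives $|(uv)^k|\ge(2k-1)c$ for all $k\ge1$. Divide by $k$ and let $k\to\infty$.
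\end{proof}

We recall two standard properties of the Gromov boundary $\partial Y$; see \cite[Chapters 3 and 6]{DSU} for non-geodesic spaces. If $g$ is loxodromic, that is, $\tau(g)>0$, then $g^mo$ and $g^{-m}o$ converge as $m\to\infty$ to distinct points $g^+,g^-\in\partial Y$, and these are the only fixed points of $g$ in $\partial Y$. If two sequences $(x_m)$ and $(y_m)$ converge to distinct points of $\partial Y$, then $(x_m,y_m)_o$ is bounded.

The next lemma provides our Schottky sets.

\begin{lem}\label{lem:schottky}
For every even $N\ge2$ and every $R>0$, there are $D>R$ and a symmetric set $T\subseteq G$ with $N$ elements such that
\begin{equation}\label{eq:schottky}
|t|\le D\quad\text{and}\quad d(to,t'o)\ge1.9D+2\delta\qquad\text{for all distinct } t,t'\in T.
\end{equation}
\end{lem}

\begin{proof}
Let $a,b\in G$ be independent loxodromics. No nonzero power of $b$ fixes $a^+$ or $a^-$, so $b^k\{a^+,a^-\}$ meets $\{a^+,a^-\}$ for only finitely many $k\in\mathbb Z$. After replacing $b$ by a power, this happens only for $k=0$. The $N$ sequences
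\[
t_m=b^ia^{\pm m}b^{-i}\qquad(1\le i\le N/2)
\]
then send $o$ towards $N$ distinct boundary points $b^ia^\pm$. For any two of these sequences, $|t_m|/m$ and $|t'_m|/m$ tend to $\tau(a)$ and $(t_mo,t'_mo)_o$ is bounded. Hence $d(t_mo,t'_mo)/m\to2\tau(a)$. For large $m$, we can take $D=1.01\,m\tau(a)$ and let $T$ consist of the $N$ elements $t_m$.
\end{proof}

\section{Counting words}\label{sec:count}

Suppose now that $G$ is finitely generated and that $S'\subseteq G$ is finite. Choose a finite symmetric generating set $S_0\supseteq S'\cup\{e\}$, and put
\[
M=\#S_0+1,\qquad N=8^{10}M.
\]
Lemma \ref{lem:schottky} gives $T$ and $D$ with $\#T=N$, $D>4\delta$ and $D>|s|$ for all $s\in S_0$. \emph{Our generating set is $S=S_0\cup T$.} It is symmetric, and $|s|\le D$ for all $s\in S$. Its cardinality $Q=\#S$ satisfies
\begin{equation}\label{eq:Q}
8^{10}M=N\le Q\le2(N-1).
\end{equation}

\begin{lem}\label{lem:step}
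For each $g\in G$, at most $M$ letters $s\in S$ satisfy $|gs|<|g|+0.9D$.
\end{lem}

\begin{proof}
Let $t,t'\in T$ be distinct. Apply \eqref{eq:four} with $(x,y,z,w)=(g^{-1}o,o,to,t'o)$:
\[
|g|+d(to,t'o)\le\max\{|gt|+|t'|,\ |gt'|+|t|\}+2\delta.
\]
By \eqref{eq:schottky}, $\max\{|gt|,|gt'|\}\ge|g|+0.9D$. So at most one of the letters in question belongs to $T$, and the others belong to $S_0$.
\end{proof}

We call a word $(s_1,\dots,s_n)\in S^n$ \emph{slow} if $|s_1\cdots s_n|<0.7Dn$.

\begin{lem}\label{lem:slow}
There are at most $(Q/4)^n$ slow words of length $n$.
\end{lem}

\begin{proof}
Given a word, let $I$ be the set of positions $i$ at which
\[
|s_1\cdots s_i|<|s_1\cdots s_{i-1}|+0.9D.
\]
No letter decreases the displacement by more than $D$, so
\[
|s_1\cdots s_n|\ge0.9D(n-\#I)-D\,\#I=0.9Dn-1.9D\,\#I.
\]
Hence a slow word has $\#I>n/10$.

Fix such a set $I$, and choose the letters from left to right. Whatever the earlier letters are, Lemma \ref{lem:step} leaves at most $M$ choices at a position in $I$. There are at most $Q$ choices at any other position. By \eqref{eq:Q}, the number of words that give rise to $I$ is at most
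\[
Q^n(M/Q)^{\#I}\le Q^n(8^{-10})^{n/10}=(Q/8)^n.
\]
There are at most $2^n$ possibilities for $I$.
\end{proof}

\begin{lem}\label{lem:ball}
For every $n$ we have $\#B_S(n)\ge(Q/2)^n$.
\end{lem}

\begin{proof}
Call $(t_1,\dots,t_m)\in T^m$ \emph{reduced} if $t_{i+1}\ne t_i^{-1}$ for all $i<m$. For such a word, the points $x_i=t_1\cdots t_io$ satisfy
\[
d(x_{i-1},x_i)\le D,\qquad d(x_{i-1},x_{i+1})=d(t_i^{-1}o,t_{i+1}o)\ge1.9D+2\delta.
\]
Lemma \ref{lem:chain} with $c=0.9D$ shows that $t_1\cdots t_m\ne e$ if $m\ge2$.

If two reduced words $(t_i)$ and $(t'_i)$ of length $n$ first differ at position $j$, then $(t_n^{-1},\dots,t_j^{-1},t'_j,\dots,t'_n)$ is reduced and has length at least $2$. So the two words represent different elements of $B_S(n)$. There are at least $(N-1)^n\ge(Q/2)^n$ reduced words of length $n$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The hyperbolic case of the theorem is the following proposition, with $K=2^{10}$.

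\begin{prop}\label{prop:hyp}
Let a finitely generated group $G$ act non-elementarily on a Gromov hyperbolic space $Y$, and let $S'\subseteq G$ be finite. Then there are a finite symmetric generating set $S\supseteq S'$ and $L>0$ such that
\[
\#\{g\in B_S(n):\tau_Y(g)\le Ln\}\le2^{10-n}\,\#B_S(n)\qquad\text{for all } n\ge0.
\]
\end{prop}

\begin{proof}
Take $S$ and $D$ from Section \ref{sec:count}, and let $L=0.2D$. The inequality is trivial for $n\le10$, so let $n>10$.

Let $g\in B_S(n)$ satisfy $\tau(g)\le Ln$. Since $e\in S$, we can write $g=s_1\cdots s_n$ with $s_i\in S$. Put $h=\lfloor n/2\rfloor$, $u=s_1\cdots s_h$ and $v=s_{h+1}\cdots s_n$. Corollary \ref{cor:halves} and $4\delta<D$ give
\[
\min\{|uv|,|vu|\}\le\tfrac12D(n+1)+0.1Dn+2\delta<0.6Dn+D<0.7Dn.
\]
Thus one of the two words
\[
(s_1,\dots,s_n),\qquad(s_{h+1},\dots,s_n,s_1,\dots,s_h)
\]
is slow. Each of these words determines $g$. By Lemmas \ref{lem:slow} and \ref{lem:ball}, the number of such elements $g$ is at most
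\[
2(Q/4)^n\le2^{1-n}\,\#B_S(n).\qedhere
\]
\end{proof}

For Teichm\"uller space we use the following classical results. We give $\C(\Sigma)$ the path metric of its $1$-skeleton, and abbreviate $\T(\Sigma)$ and $\C(\Sigma)$ to $\T$ and $\C$ in subscripts.

\begin{fact}\label{fact:surface}\leavevmode
\begin{enumerate}
\item \textup{(\cite{Roy}, see also \cite{Iva})} Every isometry of $\T(\Sigma)$ is induced by a mapping class, possibly orientation-reversing. This class is unique, except for composition with the hyperelliptic involution in genus two, which fixes every curve. Hence $\Isom(\T(\Sigma))$ acts on $\C(\Sigma)$.
\item \textup{(\cite{MM})} $\C(\Sigma)$ is Gromov hyperbolic, and pseudo-Anosovs act on it loxodromically.
\item \textup{(\cite{MM}, see also \cite{GHKL})} There is $A>0$ such that $d_\C(\alpha,\beta)\le A\,d_\T(x,y)+A$ whenever $\alpha$ and $\beta$ are systoles of $x,y\in\T(\Sigma)$, respectively.
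\item \textup{(\cite{Kla,Ham})} $\partial\C(\Sigma)$ is equivariantly identified with the set of minimal filling measured foliations, up to forgetting the measure.
\item \textup{(\cite{FLP})} The two fixed points in $\PMF$ of a pseudo-Anosov are minimal, filling and uniquely ergodic.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:main} for $X=\T(\Sigma)$]
By (1) and (2), $G$ acts on the hyperbolic space $\C(\Sigma)$, and its two independent pseudo-Anosovs are loxodromic there. By (4) and (5), their four fixed points in $\PMF$ give four distinct points of $\partial\C(\Sigma)$, which are their fixed points in that boundary. So the action is non-elementary, and Proposition \ref{prop:hyp} provides $S$ and $L$ for $Y=\C(\Sigma)$.

If $\alpha$ is a systole of $x$, then $g^k\alpha$ is a systole of $g^kx$. Applying (3) and letting $k\to\infty$, we get
\begin{equation}\label{eq:lip}
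\tau_\C(g)\le A\,\tau_\T(g)\qquad(g\in G).
\end{equation}
Therefore $\tau_\T(g)\le(L/A)n$ implies $\tau_\C(g)\le Ln$. The theorem follows, with the constants $L/A$ and $K=2^{10}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
As above, Proposition \ref{prop:hyp} applies to the action of $G$ on $\C(\Sigma)$. It gives $S$ and $L$ such that $\tau_\C(g)>Ln$ for all $g\in B_S(n)$ outside a proportion $2^{10-n}$. Such an element is pseudo-Anosov, since any other mapping class has a power that fixes a curve. Fix $x\in\T(\Sigma)$ and put $D'=\max_{s\in S}d_\T(x,sx)$. Then $\tau_\T(g)\le D'n$, and together with \eqref{eq:lip} this gives $1/A\le\tau_\T(g)/\tau_\C(g)\le D'/L$.
\end{proof}

\begin{remark}
Any exponential rate can be prescribed. For $\lambda\ge2$, take an even $N\ge(4\lambda)^{10}M$ in Section \ref{sec:count}. The bound in Lemma \ref{lem:slow} becomes $(Q/(2\lambda))^n$, and the factor $2^{10-n}$ in Proposition \ref{prop:hyp} becomes $\lambda^{10-n}$. Compare the quantitative statement \cite[Theorem 6.1]{ChoiII}.
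\end{remark}

\begin{thebibliography}{DMGZ}

\bibitem[BCK]{BCK} H. Baik, I. Choi and D. M. Kim, \emph{Linear growth of translation lengths of random isometries on Gromov hyperbolic spaces and Teichm\"uller spaces}, arXiv:2103.13616.

\bibitem[BMSS]{BMSS} A. Boulanger, P. Mathieu, C. Sert and A. Sisto, \emph{Large deviations for random walks on Gromov-hyperbolic spaces}, arXiv:2008.02709.

\bibitem[Cho1]{Choi} I. Choi, \emph{Pseudo-Anosovs are exponentially generic in mapping class groups}, Geom. Topol. \textbf{28} (2024), 1923--1955; arXiv:2110.06678.

\bibitem[Cho2]{ChoiII} I. Choi, \emph{Random walks and contracting elements II: Translation length and quasi-isometric embedding}, arXiv:2212.12119.

\bibitem[Cho3]{ChoiWeak} I. Choi, \emph{Counting pseudo-Anosovs as weakly contracting isometries}, arXiv:2408.00603.

\bibitem[Cho4]{ChoiAH} I. Choi, \emph{Acylindrically hyperbolic groups and counting problems}, arXiv:2504.20985.

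\bibitem[CW]{CW} M. Cumplido and B. Wiest, \emph{A positive proportion of elements of mapping class groups is pseudo-Anosov}, Bull. Lond. Math. Soc. \textbf{50} (2018).

\bibitem[DSU]{DSU} T. Das, D. Simmons and M. Urba\'nski, \emph{Geometry and dynamics in Gromov hyperbolic metric spaces}, Math. Surveys Monogr. 218, Amer. Math. Soc., 2017.

\bibitem[Del]{Del} T. Delzant, \emph{Sous-groupes \`a deux g\'en\'erateurs des groupes hyperboliques}, in: Group theory from a geometrical viewpoint (Trieste, 1990), World Scientific, 1991.

\bibitem[DMGZ]{DMGZ} L. Ding, D. Mart\'inez-Granado and A. Zalloum, \emph{Growth tightness and genericity for word metrics from injective spaces}, arXiv:2407.02378.

\bibitem[DY]{DY} L. Ding and W. Yang, \emph{Growth gaps and exponential genericity in acylindrically hyperbolic groups}, arXiv:2607.25578.

\bibitem[Far]{Farb} B. Farb, \emph{Some problems on mapping class groups and moduli space}, in: Problems on mapping class groups and related topics, Proc. Sympos. Pure Math. 74, Amer. Math. Soc., 2006.

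\bibitem[FLP]{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).

\bibitem[GHKL]{GHKL} V. Gadre, E. Hironaka, R. P. Kent IV and C. J. Leininger, \emph{Lipschitz constants to curve complexes}, Math. Res. Lett. \textbf{20} (2013), 647--656.

\bibitem[GTT1]{GTT18} I. Gekhtman, S. J. Taylor and G. Tiozzo, \emph{Counting loxodromics for hyperbolic actions}, arXiv:1605.02103.

\bibitem[GTT2]{GTT20} I. Gekhtman, S. J. Taylor and G. Tiozzo, \emph{Counting problems in graph products and relatively hyperbolic groups}, arXiv:1711.04177.

\bibitem[Gou]{Gou} S. Gou\"ezel, \emph{Exponential bounds for random walks on hyperbolic spaces without moment conditions}, arXiv:2102.01408.

\bibitem[Ham]{Ham} U. Hamenst\"adt, \emph{Train tracks and the Gromov boundary of the complex of curves}, in: Spaces of Kleinian groups, London Math. Soc. Lecture Note Ser. 329, Cambridge Univ. Press, 2006.

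\bibitem[Iva]{Iva} N. V. Ivanov, \emph{Automorphisms of complexes of curves and of Teichm\"uller spaces}, Internat. Math. Res. Notices (1997), no. 14, 651--666.

\bibitem[Kla]{Kla} E. Klarreich, \emph{The boundary at infinity of the curve complex and the relative Teichm\"uller space}, 1999; arXiv:1803.10339.

\bibitem[MT]{MT} J. Maher and G. Tiozzo, \emph{Random walks on weakly hyperbolic groups}, J. Reine Angew. Math. \textbf{742} (2018), 187--239.

\bibitem[MM]{MM} H. A. Masur and Y. N. Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. \textbf{138} (1999), 103--149.

\bibitem[Roy]{Roy} H. L. Royden, \emph{Automorphisms and isometries of Teichm\"uller space}, in: Advances in the theory of Riemann surfaces, Ann. of Math. Stud. 66, Princeton Univ. Press, 1971.

\bibitem[Sun]{Sun} M. Sunderland, \emph{Linear progress with exponential decay in weakly hyperbolic groups}, arXiv:1710.05107.

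\bibitem[Yan]{Yang} W. Yang, \emph{Genericity of contracting elements in groups}, arXiv:1707.06006.

\end{thebibliography}

\end{document}
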